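\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\B{\mathcal{B}}\def\E{\mathcal{E}}\def\F{\mathcal{F}}\def\H{\mathcal{H}}
\def\N{\mathcal{N}}\def\O{\mathcal{O}}\def\R{\mathcal{R}}\def\V{\mathcal{V}}
\def\W{\mathcal{W}}\def\CC{\mathbb{C}}\def\bt{\mathbf{t}}\def\bn{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The extended multi-graded D-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lax symbol of the extended D-Toda hierarchy of Cheng and Milanov is a rational function invariant under $\La\mapsto\La^{-1}$, with poles at $0,\infty$ and double poles at $\pm1$. We construct a hierarchy of Lax equations, including all logarithmic flows, for invariant symbols with any number of poles of any orders. When $1$ and $-1$ are both poles, we prove that it is equivalent to a system of Hirota bilinear equations and that it is the Dubrovin--Zhang hierarchy of the corresponding Frobenius manifold. The condition on $\pm1$ is necessary for the last statement. The construction covers all Frobenius manifolds attached by Dubrovin, Strachan, Zhang and Zuo to the extended affine Weyl groups of type $BCD$.
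\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The extended D-Toda hierarchy \cite{CM1} governs the Gromov--Witten invariants of $\mathbb P^1_{n-2,2,2}$ \cite{CM2}. Once its two auxiliary derivations are eliminated, the symbol of its Lax operator is a rational function $\la(\La)=\la(\La^{-1})$ with poles of order $n-2$ at $0,\infty$ and of order $2$ at $\pm1$. Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ} showed that the functions with poles of arbitrary orders at these four points are the superpotentials of Frobenius structures on orbit spaces of extended affine Weyl groups of type $BCD$. Cheng and Milanov proposed the problem of finding the corresponding hierarchies. We construct such hierarchies, and we also allow any number of additional, movable pairs of poles. This larger class of superpotentials is suggested in \cite{PS}.

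Let us describe the closest earlier work. Principal hierarchies of rational and trigonometric superpotentials are computed in \cite{Ma}. Kac and van de Leur \cite{KL} gave matrix Lax equations for the reductions of multi-component hierarchies attached to conjugacy classes of classical Weyl groups, without logarithmic flows. In type $A$, logarithmic flows were constructed in \cite{CDZ,C}. Recently, Carlet, van de Leur and Shadrin \cite{CLS} derived Hirota and Lax equations for the descendant potentials of genus zero Hurwitz spaces. In type $D$, we know of no dispersive extended hierarchy for these superpotentials other than that of \cite{CM1}.

We use the rational difference operators of \cite[Section 2.2]{CM1}, but we impose local conditions at the poles in place of auxiliary derivations. These conditions are modelled on the operators of \cite{SB,LWuZ}. The comparison with the Dubrovin--Zhang hierarchy goes through the Virasoro constraints, whereas \cite{CM2,CLS} use Givental's formula.

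\subsection{Lax operators}
Fix integers $\bn=(n_1,\dots,n_s)$ with $s\geq3$. The indices $2,3$ are called {\em neutral} and the others {\em charged}. We assume that $n_2,n_3\geq0$ are even and that $n_a\geq1$ for charged $a$. For each charged $a$ we introduce another charged index $\bar a$ with $n_{\bar a}=n_a$, and we put $\bar 2=2$, $\bar 3=3$. The letter $a$ will run over $1,\dots,s$, and the letter $c$ over all indices. The {\em punctures} are pairwise distinct points $b_c$ of the $\La$-sphere with
\[
b_1=\infty,\qquad b_2=1,\qquad b_3=-1,\qquad b_{\bar c}=b_c^{-1}.
\]
The words {\em even} and {\em odd}, applied to functions of $\La$, refer to $\La\mapsto\La^{-1}$. Put $p=\log\La$, $\omega=\La-\La^{-1}$, and
\[
G_1=\La,\qquad G_a=\frac{1-b_a\La}{\La-b_a}\quad(a\geq4).
\]
For charged $a$, let $\kappa_{aa'}=\kappa_{a\bar a'}$ be $-1$ if $a'=3$ or if $a'<a$ is charged, and $+1$ otherwise.

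A point of the manifold $M$ is an even rational function $\la$, with poles of order exactly $n_c$ at $b_c$ and no other poles, together with the following choices:
\begin{itemize}
\item a local root $z_a$ of $\la=z_a^{n_a}/n_a$ at $b_a$, if $n_a>0$;
\item a branch of $\log(z_a/G_a)$ at $b_a$, for charged $a$;
\item for charged $a$, branches $g_a$ of $\log(\kappa_{ac}G_a)$ at all $b_c$ with $c\neq a,\bar a$, such that $g_a(b_{\bar c})=-g_a(b_c)$, and $g_a(b_{a'})=g_{a'}(b_a)$ for charged $a'\ne a$.
\end{itemize}
For charged $a$ put $z_{\bar a}(\La)=z_a(\La^{-1})$. The points $b_4,\dots,b_s$ and the partial fraction coefficients of $\la$ are local coordinates $v=(v^1,\dots,v^N)$, where
\[
N=\tfrac12(n_2+n_3)+\sum_{a\ \rm charged}(n_a+1).
\]
The space $T_\la M$ consists of the even rational functions whose poles are punctures, the order at $b_a$ being at most $n_a$ for $a\leq3$ and at most $n_a+1$ for $a\geq4$.

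Let $\R=\O(M)[v_x,v_{xx},\dots][\![\ep]\!]$. A series is {\em homogeneous} if its coefficient at $\ep^j$ has differential degree $j$. Let $\E$ be the space of series $P=\sum_{j\geq0}\ep^jP_j(\La)$, where the $P_j$ are rational functions with poles only at the punctures and with differential polynomial coefficients. Its product is
\[
PQ=\sum_{j\geq0}\frac{\ep^j}{j!}\,\pa_p^jP\cdot\pa_x^jQ ,
\]
where the dot is the pointwise product. We use the same notation for other differential rings of coefficients. Replacing rational functions by Laurent series or by power series at $b_c$, we get rings $\E_c\supset\O_c$. For $a\leq3$, let $\N_a\subset\O_a$ be the left ideal of series vanishing at $b_a$. For neutral $a$ we have $\N_a=\O_a\omega$.

The anti-involution $P^\#=e^{\ep\pa_x\pa_p}\big(P(\La^{-1})\big)$ fixes the coefficients and inverts $\La$. Put
\[
P^*=\omega^{-1}P^\#\omega .
\]
This anti-involution maps $\E_c$ to $\E_{\bar c}$ and $\mathfrak n_c$ to $\mathfrak n_{\bar c}$, where
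\[
\mathfrak n_c=\O_c\quad(c\text{ charged}),\qquad\mathfrak n_c=\N_c\quad(c\text{ neutral}).
\]
Below, $\equiv$ means congruence modulo $\ep$. If $L\in\E$, $L\equiv\la$, and $n_c>0$, then there is a unique $L_c\in\E_c$ with $L_c\equiv z_c$ and $L=L_c^{n_c}/n_c$. We call $L$ a {\em Lax operator} if $L^*=L$ and
\begin{equation}\label{local}
\begin{gathered}
L_a^{-1}\in\N_a\quad(a\leq3,\ n_a>0),\qquad L_a^{-1}\in\O_a\quad(a\geq4),\\
\omega L\in\O_a\quad(n_a=0).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:L}
There exists a homogeneous Lax operator $L=L(v)$ with coefficients in $\R$. Every Lax operator whose coefficients are formal power series is obtained from it by a unique substitution of power series for $v$.
\end{proposition}

We fix such an $L$. Another choice amounts to a Miura transformation.

\subsection{Lax equations}
Let $\widehat\E$ be obtained by adjoining to the rational functions odd symbols $g_a$, for charged $a$, with the same derivatives as $\log G_a$. At $b_c$ with $c\neq a,\bar a$, we expand $g_a$ using the chosen branch. At $b_a$ and $b_{\bar a}$ we keep it as a symbol, and we put $\log z_a=g_a+\log(z_a/G_a)$.

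The flows are labelled by the set $\Phi$ of the following functions of a variable $z$. Each is attached to an index $a$, and $\la$ stands for $z^{n_a}/n_a$.
\begin{itemize}
\item The {\em powers} $z^j$, where $n_a>0$, $j\geq1$, and $j$ is odd if $a$ is neutral.
\item The {\em logarithms} $\frac{\la^l}{l!}\big(\log z-\frac1{n_a}\sum_{i=1}^l\frac1i\big)$, where $a$ is charged and $l\geq0$.
\end{itemize}
The time $t_\phi$ of $\phi=z^j$ is also written $t_{a,j}$, and that of $\log z$ is written $x_a$. We put $x=x_1$. Let $\Phi_0$ consist of the powers and of the logarithms with $l=0$. If $\phi$ is attached to $a$, put $\phi_a=\phi$, put $\phi_{\bar a}=-\phi$ if $a$ is charged, and put $\phi_c=0$ for all other $c$. The operators $\phi_c(L_c)$ are defined by the Taylor series \eqref{taylor} below.

\begin{theorem}\label{thm:Lax}
Let $\bn$ be arbitrary.

a) For every $\phi\in\Phi$ there is a unique $B_\phi\in\widehat\E$ such that
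\[
C_{\phi,c}:=B_\phi-\phi_c(L_c)\in\mathfrak n_c\quad\text{for all }c .
\]

b) There are unique derivations $\pa_\phi$ of $\R$, commuting with $\pa_x$, such that
\begin{equation}\label{Lax}
\ep\,\pa_\phi L=[B_\phi,L].
\end{equation}
They commute with each other, and $\pa_{x_1}=\pa_x$.

c) At $\ep=0$ they form the principal hierarchy of the Frobenius structure on $M$ with superpotential $\la$ and primary differential $d\La/\La$.
\end{theorem}

We call \eqref{Lax} the {\em extended multi-graded D-Toda hierarchy}. For $s=3$, the substitution $\La=e^{2i\varphi}$ identifies $M$, up to a covering and a constant factor in the metric, with the manifold $\mathfrak M_{n_1,n_2/2,n_3/2}$ of \cite{DSZZ}.

\subsection{Hirota bilinear equations}
Suppose that $n_2,n_3>0$. Let $\bt=(t_\phi)$, let $\bt^\circ$ be a point with finitely many non-zero coordinates, and let $\B=\CC[\![\bt-\bt^\circ]\!]$. Solutions of \eqref{Lax} are taken in $\B[\![\ep]\!]$. Put $\xi_c=\sum_\phi t_\phi\phi_c(z)$ and $T_c(z)=e^{-\ep\nabla_c(z)}$, where
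\begin{align*}
\nabla_a(z)&=-\nabla_{\bar a}(z)=\pa_{x_a}+\sum_{j\geq1}\frac{z^{-j}}j\pa_{a,j}&&(a\text{ charged}),\\
\nabla_a(z)&=2\sum_{j\ \rm odd}\frac{z^{-j}}j\pa_{a,j}&&(a\text{ neutral}).
\end{align*}
For $\tau=\exp(\ep^{-2}F)$ with $F\in\B[\![\ep]\!]$, define $\psi_c=T_c(z)\tau/\tau$ and
\begin{equation}\label{Psi}
\Psi_c=z^{-1/2}\psi_ce^{\xi_c/\ep}\quad(c\text{ charged}),\qquad
\Psi_c=\psi_ce^{\xi_c/\ep}\quad(c\text{ neutral}).
\end{equation}
The following commuting operators act on $\H=\bigoplus_c\B(\!(z^{-1})\!)[\![\ep]\!]\Psi_c$. On the summand $c$, the operator $\la$ is multiplication by $z^{n_c}/n_c$, and $\La_a=\kappa_{ac}e^{\ep\pa_{x_a}}$. For a power $\phi$ we put $D_\phi=\ep\pa_\phi$. For a logarithm with $l\geq1$ attached to $a$ we put $D_\phi=\ep\pa_\phi-\frac{\la^l}{l!}\ep\pa_{x_a}$ (cf.\ \cite{Ta}).

Let $f^\dagger_c(z)$ be $f_{\bar c}(z)$ for charged $c$ and $f_c(-z)$ for neutral $c$. Define a non-degenerate symmetric form on $\H$ by
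\[
\langle f,h\rangle=\sum_c\sigma_c\,[z^0]\big(f_c\,h_c^\dagger\big),
\]
where $\sigma_2=-\frac12$, $\sigma_3=\frac12$, and $\sigma_c=1$ for charged $c$. The {\em Hirota bilinear equations} (HBEs) are
\begin{equation}\label{HBE}
\langle\Psi,P\Psi\rangle=0\quad\text{for all monomials $P$ in }\la,\ \La_a^{\pm1},\ D_\phi .
\end{equation}
We call $\tau$ {\em non-degenerate} if, at $\ep=0$ and $\bt=\bt^\circ$, we have $\pa_x\pa_{a,1}F\neq0$ for $a\geq2$ and the numbers $\exp(\pm\pa_x\pa_{x_a}F)$, $a\geq4$, are pairwise distinct. In this case $\La=\La_1$ generates an action of $\E$ on $\H$ (see Section \ref{sec:wave}).

\begin{theorem}\label{thm:HBE}
Suppose that $n_2,n_3>0$.

a) Every non-degenerate solution $\tau$ of \eqref{HBE} determines a unique solution of \eqref{Lax} such that
\begin{equation}\label{linear}
L_c\Psi_c=z\Psi_c,\qquad\ep\,\pa_\phi\Psi_c=B_\phi\Psi_c .
\end{equation}

b) Every solution of \eqref{Lax} arises in this way.
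\end{theorem}

For $\bn=(n-2,2,2)$ we recover the hierarchy and the HBEs of \cite{CM1}, on the dense subset $q_2q_3\neq0$ of the phase space used there (see the Appendix).

\subsection{The Dubrovin--Zhang hierarchy}
Our main result is the following. The calibration of $M$ is the one of Section \ref{sec:dless}.

\begin{theorem}\label{thm:DZ}
a) If $n_2,n_3>0$, then \eqref{Lax}, written in the normal coordinates defined by its tau-function, is the Dubrovin--Zhang hierarchy of $M$. Every tau-function of the latter, in particular the total descendant potential, satisfies \eqref{HBE}.

b) If $n_2n_3=0$, then \eqref{Lax} is not Miura equivalent to the Dubrovin--Zhang hierarchy of $M$. Unless $\bn=(1,0,0)$, this remains true after any rescaling of $\ep$.
\end{theorem}

Part b) is analogous to the behaviour of the Drinfeld--Sokolov hierarchies of type $B$ \cite{DLZ}. Thus for $n_2n_3=0$ we obtain an integrable deformation of the principal hierarchy, but we do not obtain a Lax form of the topological one.

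\section{Existence and commutativity of the flows}

\subsection{Proof of Proposition \ref{prop:L}}
Suppose that $L=L^*$ satisfies \eqref{local} modulo $\ep^j$. For $j=1$ we may take $L=(\la+\la^*)/2$. Modulo $\ep^{j+1}$, the symmetric operators congruent to $L$ modulo $\ep^j$ are $L+\ep^jf$, where $f$ is an arbitrary even function. To leading order, this replacement adds $-\ep^jz_a^{-n_a-1}f$ to $L_a^{-1}$ and $\ep^j\omega f$ to $\omega L$. Hence \eqref{local} modulo $\ep^{j+1}$ prescribes exactly those polar terms of $f$ that cannot occur in $T_\la M$.

At a neutral puncture we must check that the prescribed terms can be taken even. Uniqueness of the root gives $L_a^*=-L_a$, and $\N_a$ is $*$-stable. So if $L_a^{-1}\in\ep^jr+\N_a$, we may replace $r$ by $(r-r^*)/2$, whose leading term is odd. Since $z_a^{n_a+1}$ is odd, the claim follows. If $n_a=0$, we use $(\omega L)^\#=-\omega L$ in the same way.

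Therefore the admissible $f$ form a non-empty affine space over $T_\la M$, which contains an element of differential degree $j$. This proves existence. If a Lax operator agrees with $L(v)$ modulo $\ep^j$, then the leading term of the difference lies in $T_\la M$, and a unique change of $v$ of order $\ep^j$ removes it. This proves the second assertion.\qed

\begin{lemma}\label{le:der}
Let $\delta L=(\delta L)^*\in\E$. Suppose that the induced first variations of $L_a^{-1}$ and $\omega L$ lie in the spaces indicated in \eqref{local}. Then a unique derivation of $\R$ commuting with $\pa_x$ sends $L$ to $\delta L$.
\end{lemma}
\begin{proof}
As above, the leading term of $\delta L$ lies in $T_\la M$, so it determines the leading term of the derivation. The derivative of $L$ along any derivation commuting with $\pa_x$ satisfies the same linear conditions as $\delta L$. We subtract it and repeat.
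\end{proof}

\subsection{Functions of the Lax operator}
A prime will denote $\pa_\la=z^{1-n_c}\pa_z$. For $\phi\in\CC[z^{\pm1},\log z]$ put
\begin{equation}\label{taylor}
\phi(L_c)=\sum_{j\geq0}\phi^{(j)}(z_c)\cdot R_j,\qquad R_j=\frac1{j!}(L-y)^j\Big|_{y=\la}\in\E,
\end{equation}
where $y$ is treated as a constant while the power is computed. A factor $L-y$ contributes only if it is differentiated or replaced by $L-\la$, and each power of $\ep$ accounts for at most two factors. So $R_j=O(\ep^{j/2})$, and the series converges.

The map $\phi\mapsto\phi(L_c)$ is multiplicative, and $\phi(L_c)^*=\phi(L_c^*)$. If a derivation $\delta$ of the coefficients commutes with $\pa_x$ and $\delta L=[C,L]$, then $\delta\phi(L_c)=[C,\phi(L_c)]$. If instead $\delta L=1$, then $\delta\phi(L_c)=\phi'(L_c)$. All these statements follow from one observation, which we call the {\em Taylor principle}. At each order in $\ep$ they are linear or bilinear relations among finitely many derivatives of the functions involved, with coefficients independent of these functions. They hold for polynomials in $\la$, so the coefficients vanish. By multiplicativity, $\phi=z$ gives $L_c$.

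\subsection{Proof of Theorem \ref{thm:Lax}, a) and b)}
We first show that
\begin{equation}\label{liouville}
Z\in\widehat\E\ \text{ and }\ Z\in\mathfrak n_c\text{ for all }c\quad\Longrightarrow\quad Z=0 .
\end{equation}
The $g_a$ are algebraically independent over the rational functions, as their monodromy shows. The expansion of $Z$ at $b_a$ does not contain $g_a$, so neither does $Z$. Thus the coefficients of $Z$ are rational functions without poles that vanish at $\La=1$. This proves \eqref{liouville} and the uniqueness of $B_\phi$.

For existence, let $B^0=0$ if $\phi$ is a power, and let $B^0$ be the $*$-skew part of $L^lg_a/l!$ if $\phi$ is a logarithm. Then $\big(\phi_c(L_c)-B^0\big)_c$ is a $*$-skew element of $\bigoplus_c\E_c$. There is an odd rational function $f$ with the same polar parts as its leading term. The remainder is regular and odd, so it vanishes at $\pm1$. We lift $f$ and the remainder to $*$-skew elements of $\E$ and of $\bigoplus_c\mathfrak n_c$, subtract them, divide by $\ep$, and repeat. This produces $B_\phi\in B^0+\E$, with
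\[
B_\phi^*=-B_\phi,\qquad C_{\phi,c}^*=-C_{\phi,\bar c}.
\]
Note that $B_{x_a}\equiv g_a$. Since $L\in\La^{n_1}\O_1$, formula \eqref{taylor} gives $\log L_1-g_1\in\O_1$. Hence $B_{x_1}=g_1$, and $[g_1,L]=\ep\pa_xL$.

The operator $\delta L=\ep^{-1}[B_\phi,L]$ belongs to $\E$ and is symmetric. At $b_a$ it equals $\ep^{-1}[C_{\phi,a},L]$. The induced variation of $L_a^{-1}$ is therefore $\ep^{-1}[C_{\phi,a},L_a^{-1}]$, which lies in the space required by \eqref{local}. If $n_a=0$, write $C_{\phi,a}=C\omega$ with $C\in\O_a$. Then
\[
\omega[C\omega,L]=\omega C(\omega L)-(\omega L)C\omega\in\O_a .
\]
Lemma \ref{le:der} now gives $\pa_\phi$.

Since $\ep\pa_\phi\,\chi_c(L_c)=[C_{\phi,c},\chi_c(L_c)]$, we have at each puncture
\begin{equation}\label{ZS}
\ep\pa_\phi B_\chi-\ep\pa_\chi B_\phi+[B_\chi,B_\phi]
=\ep\pa_\phi C_{\chi,c}-\ep\pa_\chi C_{\phi,c}+[C_{\chi,c},C_{\phi,c}].
\end{equation}
The right side is in $\mathfrak n_c$, so both sides vanish by \eqref{liouville}. Hence $[\pa_\phi,\pa_\chi]L=0$, and $[\pa_\phi,\pa_\chi]=0$ by Lemma \ref{le:der}.\qed

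\medskip
We extend all notation linearly in $\phi$, putting $B_\phi=0$ and $\pa_\phi=0$ for $\phi=z^j$ with $j\leq0$. Call $\phi\in\Phi$ {\em primary} if it is $\log z$ or $z^j$ with $j\leq n_a$. There are $N$ primary elements, and for them $\pa_{\phi'}=0$. Lemma \ref{le:der} also gives a derivation $e$ with $e(L)=1$. By \eqref{liouville} we have $e(B_\phi)=B_{\phi'}$, and therefore
\begin{equation}\label{gal}
[e,\pa_\phi]=\pa_{\phi'}.
\end{equation}

\subsection{The dispersionless limit}\label{sec:dless}
In this subsection $\ep=0$. The computation is of the kind familiar from \cite{Du,Kr,Ma}. Let $M_{ss}$ be the dense open subset on which the critical points of $\la$ are simple and form $N$ orbits $\{\pm p_i\}$ with distinct critical values $u_i$. If $\delta\la\in T_\la M$ vanishes at all $p_i$, then $\delta\la/\la_p$ is odd and has no poles, so it is zero. Thus the $u_i$ are local coordinates. Write $\pa_i=\pa/\pa u_i$. The Frobenius structure is given by $\pa_i\bullet\pa_j=\delta_{ij}\pa_i$, $e=\sum\pa_i$, $E=\sum u_i\pa_i$, and
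\[
\eta(\pa,\tilde\pa)=\frac12\sum\Res_{d\la=0}\frac{\pa\la\cdot\tilde\pa\la}{\la_p}\,dp .
\]
So $\eta=\sum\eta_i\,du_i^2$, where $\eta_i=1/(2\la_{pp}(p_i))$ if $e^{p_i}=\pm1$ and $\eta_i=1/\la_{pp}(p_i)$ otherwise. The first case occurs only when $n_2n_3=0$.

The function $\theta_j=\pa_j\la/\la_p$ is odd, and its only poles are simple poles at $\pm p_j$. Its value at $\infty$ is $\pa_j\alpha$, where $\alpha=\log(z_1/\La)|_{\La=\infty}$. The residue theorem for $\theta_j\,dp$ gives $\eta_j=\pa_j\alpha$.

Put $V_{\phi,i}=(\pa_pB_\phi)(p_i)$ and $X_\phi=\sum_iV_{\phi,i}\pa_i$. Evaluating the limit of \eqref{Lax} at $p_i$, we get
\[
\pa_\phi v=X_\phi\bullet v_x .
\]
The derivative along $\pa_j$ at fixed $\la$ is $\pa_j-\theta_j\pa_p$, and
\begin{equation}\label{loewner}
(\pa_j-\theta_j\pa_p)B_\phi=-V_{\phi,j}\,\theta_j ,
\end{equation}
because both sides are odd rational functions with the same polar parts. Let $i\neq j$. Differentiating $\pa_j\la=\theta_j\la_p$ at $p_i$ gives $\pa_jp_i=-\theta_j(p_i)$ and $\pa_j\log\eta_i=-2(\pa_p\theta_j)(p_i)$. Differentiating \eqref{loewner} at $p_i$ then gives
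\[
\pa_jV_{\phi,i}=\tfrac12(\pa_j\log\eta_i)(V_{\phi,j}-V_{\phi,i}).
\]
This says that $\nabla^\eta X_\phi$ is diagonal, where $\nabla^\eta$ is the Levi-Civita connection. The field $e=\operatorname{grad}\alpha$ is Killing, hence flat, and $[e,X_\phi]=X_{\phi'}$. Therefore
\begin{equation}\label{flat}
\nabla^\eta_YX_\phi=Y\bullet X_{\phi'}.
\end{equation}
In particular $X_\phi$ is flat for primary $\phi$. For primary $\phi,\chi$, we move the contour in $\eta(X_\phi,X_\chi)=\frac12\sum\Res_{d\la=0}dB_\phi\,dB_\chi/d\la$ to the poles of $\la$ and obtain
\begin{equation}\label{gram}
\eta_{\phi\chi}:=\eta(X_\phi,X_\chi)=-\frac12\sum_c\Res_{z=\infty}\phi_c'\,d\chi_c .
\end{equation}
The non-zero entries pair functions attached to the same $a$. They are $|\sigma_a|\,ij$ for $(z^i,z^j)$ with $i+j=n_a$, and $n_a$ for $(\log z,z^{n_a})$. This matrix is invertible. Thus $\eta$ is a flat homogeneous Egorov metric with flat unit, and $M_{ss}$ is a Frobenius manifold \cite{Du}. We put $\eta_{\phi\chi}=0$ if $\phi$ or $\chi$ is not primary.

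For primary $\phi$, let $\phi_{(l)}$ be the multiple of an element of $\Phi$ whose $l$-th derivative is $\phi$. Put $d_\phi=j/n_a$ for $\phi=z^j$ and $d_\phi=0$ for $\phi=\log z$. We have $E(V_{\chi,i})=V_{\la\chi',i}$, and
\[
\la\,\phi_{(l)}'=(d_\phi+l)\,\phi_{(l)}+\begin{cases}\la^l/(n_a\,l!)&\text{if }\phi=\log z,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{flat}, the sum $\sum_{l+l'=r}(-1)^l\eta(X_{\phi_{(l)}},X_{\chi_{(l')}})$ is constant. It is a generalized eigenvector of $E$ with eigenvalue $d_\phi+d_\chi+r-1$, so it vanishes for $r\geq1$; in the case $r=1$, $d_\phi=d_\chi=0$ we use instead that it equals $\pm(g_a(b_{a'})-g_{a'}(b_a))=0$ for $a\neq a'$, and is trivially zero for $a=a'$. To see the last formula, let $\phi,\chi$ be $\log z$ at $a,a'$, and write $B_{\phi_{(1)}}=\la g_a+f$ and $B_{\chi_{(1)}}=\la g_{a'}+\tilde f$ with $f,\tilde f$ rational. Up to sign the sum is $\frac12\sum\Res_{d\la=0}(df\,dg_{a'}-d\tilde f\,dg_a)/d\la$. At a pole of $\la$ we have $df/d\la=\phi_c-g_a-\la\pa_\la g_a+o(1)$, and similarly for $\tilde f$, so only $b_a^{\pm1}$ and $b_{a'}^{\pm1}$ contribute, with the stated result.

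Hence the $X_{\phi_{(l)}}$ are the gradients of a calibration. Its grading operator has eigenvalues $d_\phi-\frac12$. Its matrix $R=R_1$ sends $\log z$ to $\la/n_a$ for each charged $a$, and kills the powers. This proves Theorem \ref{thm:Lax}, c).\qed

\begin{lemma}\label{le:jets}
For any tangent vectors $Z_0,\dots,Z_r$ at a point of $M_{ss}$, there is a linear combination $\phi$ of powers such that $X_{\phi^{(j)}}=Z_j$ at this point for $0\leq j\leq r$.
\end{lemma}
\begin{proof}
Every odd rational function $B$ whose poles are poles of $\la$ is $B_\phi$ for such a combination. Choose $B$ vanishing to order $2j+1$ at all critical points, with prescribed leading coefficients. Then $B_{\phi^{(i)}}=\pa_\la^iB$ for $i\leq j$. So $X_{\phi^{(i)}}=0$ for $i<j$, while $X_{\phi^{(j)}}$ is arbitrary. Induction on $j$ completes the proof.
\end{proof}

\section{Hirota bilinear equations and Lax operators}

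From now until Section \ref{sec:boundary} we assume that $n_2,n_3>0$. In this section we prove Theorem \ref{thm:HBE}.

\subsection{Wave functions}\label{sec:wave}
A {\em wave function} is a vector \eqref{Psi} with $\psi_c=e^{S_c/\ep}$, where $S_c\in\B[\![z^{-1},\ep]\!]$, $S_c+S_c^\dagger\equiv0$, and $S_2(\infty)=S_3(\infty)=0$. Put
\[
\pi_c=\pa_x(\xi_c+S_c)|_{\ep=0},\qquad\mu_c=\kappa_{1c}e^{\pi_c}.
\]
We require that, at $\bt^\circ$, the points $b_c=\mu_c(\infty)$ are distinct and each $\mu_c$ is unramified at $z=\infty$. A non-degenerate $\tau$ gives a wave function. For $P\in\E_c$ define
\begin{equation}\label{action}
P(f\Psi_c)=\sum_{j\geq0}\frac1{j!}(\pa_p^jP)(\mu_c)\,\Big[(\ep\pa_x-y)^j(f\Psi_c)\Big]_{y=\pi_c}.
\end{equation}
The $j$-th term is $O(\ep^{j/2})$. For Laurent polynomials in $\La=\La_1$ this is the usual action. By the Taylor principle, it is a module structure satisfying the Leibniz rule. After adjoining $\log z$ it extends to logarithms, and $g_1$ acts as $\ep\pa_x$ when $g_1(\mu_c)=\pi_c$. Also, $L_c\Psi_c=z\Psi_c$ implies $\phi(L_c)\Psi_c=\phi(z)\Psi_c$.

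Modulo $\ep$, the map $P\mapsto P\Psi_c/\Psi_c$ is the substitution $\La=\mu_c$. It is therefore a bijection $\E_c\to\B(\!(z^{-1})\!)[\![\ep]\!]$. It identifies $\O_c$ with $\B[\![z^{-1},\ep]\!]$ and $\N_a$ with $z^{-1}\B[\![z^{-1},\ep]\!]$. For neutral $a$, the last statement uses $\omega\Psi_a=O(z^{-1})\Psi_a$.

Put $\res_cP=-\Res_{\La=b_c}P\,dp$. This functional is linear over the coefficients on both sides, and $\res_{\bar c}P^\#=-\res_cP$.

\begin{lemma}\label{le:pair}
There is a unique $\Gamma_c\in\E_c$ such that, for all $P\in\E_c$ and $Q\in\E_{\bar c}$,
\[
\sigma_c[z^0]\,(P\Psi)_c\,(Q\Psi)_c^\dagger=\res_c(P\,\Gamma_c\,Q^\#).
\]
\end{lemma}
\begin{proof}
For $Q=1$, the left side is a $\B[\![\ep]\!]$-linear functional of $P$. Modulo each power of $\ep$, it kills all $P$ that vanish to sufficiently high order. The residue pairing of Laurent series is perfect, so successive approximation gives a unique $\Gamma_c$ for $Q=1$.

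Let $\beta(P,Q)$ be the difference of the two sides. It is bilinear, and $\beta(\La P,\La Q)=e^{\ep\pa_x}\beta(P,Q)$. Its lowest coefficient $\beta_j$ in $\ep$ thus satisfies $\beta_j(P,\La\cdot Q)=\beta_j(\La^{-1}\cdot P,Q)$. It follows that $\beta_j(P,Q)=\beta_j(Q(\La^{-1})\cdot P,1)=0$ for all Laurent polynomials $Q$ in $\La-b_{\bar c}$ (in $\La^{-1}$ if $b_{\bar c}=\infty$). By continuity this holds for all $Q$.
\end{proof}

\begin{lemma}\label{le:exp}
Suppose that $\ep\pa_{x_a}\Psi\equiv g_a\Psi$. Then $\La_a\Psi\in\E\Psi$ if and only if $\ep\pa_{x_a}\Psi\in(g_a+\E)\Psi$. In this case also $\La_a^{-1}\Psi\in\E\Psi$.
\end{lemma}
\begin{proof}
Write $\ep\pa_{x_a}\Psi=B\Psi$, where $B=g_a+\sum_{j\geq1}\ep^jr_j$ and $r_j$ is a collection of Laurent series, one at each puncture. Then $e^{h\ep\pa_{x_a}}\Psi=P\Psi$, where $\pa_hP=\ep\pa_{x_a}P+PB$ and $P|_{h=0}=1$. The solution is $P=e^{hg_a}\cdot(1+\sum_{j\geq1}\ep^jP_j)$. Here $P_j-hr_j$ is a universal polynomial in $h$, the derivatives of $g_a$, and the $r_i$ with $i<j$ and their derivatives. Now $\kappa_{ac}e^{g_a}=G_a$ at every puncture, and the derivatives of $g_a$ are rational. Put $h=\pm1$. By induction on $j$, all $r_j$ are expansions of elements of $\E$ if and only if all $P_j$ are.
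\end{proof}

\subsection{Proof of Theorem \ref{thm:HBE}, a)}\label{sec:toLax}
Let $U\subset\H$ be the $\ep$-adically closed $\B[\![\ep]\!]$-span of the vectors $P\Psi$ in \eqref{HBE}. It is stable under $\la,\La_a^{\pm1},D_\phi$. By the Leibniz rule these operators can be moved from one argument of the form to the other, so $U$ is isotropic.

Say that $f\in\H$ has a pole at $c$ if $f_c/\Psi_c$ contains positive powers of $z$. Put $Y_a=\La_a$ and $Y_{\bar a}=\La_a^{-1}$ for charged $a$, and $Y_a=\ep\pa_{a,1}$ for neutral $a$. Then $Y_c^j\Psi$ has a pole only at $c$, of order $j$, with invertible leading coefficient. Let $\H_-$ consist of the vectors $f$ without poles such that $f_2/\Psi_2+f_3/\Psi_3$ vanishes at $z=\infty$. Then $\H=U+\H_-$, and $\H_-$ is isotropic. An element of $U\cap\H_-$ is orthogonal to $\H$, so it is zero. Hence $U$ is the closed span of the $Y_c^j\Psi$, $j\geq0$, and its elements without poles are multiples of $\Psi$.

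For $c\neq1,\bar1$, choose $\beta\in\B[\![\ep]\!]$ so that $(\La-\beta)Y_c\Psi$ has no pole at $c$. Then $\beta\equiv b_c$, and the only remaining pole is at most simple and lies at the index $1$. Therefore
\begin{equation}\label{mobius}
(\La-\beta)Y_c\Psi=(\beta_1\La+\beta_0)\Psi,\qquad\beta_0,\beta_1\in\B[\![\ep]\!].
\end{equation}
Since $\La-\beta$ is invertible in $\E$, the module $\E\Psi$ is stable under all $Y_c$, so it contains $U$. Modulo $U$, every element of $\E\Psi$ equals some $P\Psi$ without poles, and then $P\in\B[\![\ep]\!]$. Thus $U=\E\Psi$.

Next we show that $\Gamma_c=\omega^{-1}$. Consider the functional $\sum_c\res_cP_c(\Gamma_c-\omega^{-1})$ on $\bigoplus_c\E_c$. It vanishes on $\E$ by isotropy and the residue theorem. It vanishes on each $\mathfrak n_c$, because both of its terms do. For neutral $c$ it vanishes on $1\in\O_c$, because $\res_c\omega^{-1}=\sigma_c$. Since $\bigoplus_c\E_c=\E+\bigoplus_c\O_c$, the claim follows.

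Define $L\in\E$ by $L\Psi=\la\Psi$, and $L_c\in\E_c$ by $L_c\Psi_c=z\Psi_c$. Then $L=L_c^{n_c}/n_c$, and \eqref{local} holds because $L_c^{-1}\Psi_c=z^{-1}\Psi_c$. Moving $z$ from one factor to the other in Lemma \ref{le:pair} gives $L_c^*=L_{\bar c}$ for charged $c$ and $L_c^*=-L_c$ for neutral $c$. So $L^*=L$.

By \eqref{mobius}, for $a\geq4$ the leading symbol of $\La_a$ is a M\"obius function with pole $b_a$ and with values $\pm1$ at $\pm1$. This function is $G_a$. Hence $g_a(\mu_c)=\pa_{x_a}(\xi_c-\nabla_cF)|_{\ep=0}$ defines branches with the symmetries required in the definition of $M$. Thus $L$ is a Lax operator.

Finally, $\ep\pa_\phi\Psi=B\Psi$ for some $B\in\widehat\E$. For powers this follows from $U=\E\Psi$, for $\log z$ from Lemma \ref{le:exp}, and for the other logarithms from $D_\phi\Psi\in U$. The form of $\Psi_c$ shows that $B-\phi_c(L_c)\in\mathfrak n_c$, so $B=B_\phi$. This proves \eqref{linear}, which implies \eqref{Lax}.\qed

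\subsection{The wave function of a solution}\label{sec:toHBE}
Let a solution of \eqref{Lax} be given. We construct a wave function satisfying \eqref{linear} and \eqref{HBE}.

Let $\mu_c$ be the inverse function of $z_c$, and let $\pi_c=g_1(\mu_c)$. We solve $L_c^{-1}\Psi_c=z^{-1}\Psi_c$ order by order. Adding $\ep^j\delta S$ to $S_c$ changes $L_c^{-1}\Psi_c/\Psi_c$ by $\ep^j(\pa_pz_c^{-1})(\mu_c)\,\pa_x\delta S$ to leading order. The factor $(\pa_pz_c^{-1})(\mu_c)$ is a unit of $\B[\![z^{-1}]\!]$, multiplied by $z^{-1}$ if $c=1,\bar1$. So by \eqref{local} there is a unique solution $\pa_xS_c$. It is regular at $z=\infty$, and it vanishes there for neutral $c$. Its coefficients are universal homogeneous elements of $\R$.

If $f\Psi_c$ is another eigenvector, then $[L_c,f]\Psi_c=0$, whence $\pa_xf=0$. By \eqref{Lax} this applies to $(\ep\pa_\phi-B_\phi)\Psi_c=:\gamma_\phi\Psi_c$. We have $\gamma_x=0$, and $\sum\gamma_\phi dt_\phi$ is closed by \eqref{ZS}. Subtracting its primitive from $S_c$, we obtain \eqref{linear}. The leading term of $B_\phi$ is odd, so the constants of integration can be chosen so that $S_c+S_c^\dagger\equiv0$.

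Lemma \ref{le:pair} and \eqref{linear} give
\[
L_a\Gamma_a=\Gamma_a(L_a^*)^\#,\qquad\ep\pa_\phi\Gamma_a=C_{\phi,a}\Gamma_a+\Gamma_aC_{\phi,\bar a}^\# .
\]
Equivalently, $[L_a,\Gamma_a\omega]=0$ and $\ep\pa_\phi(\Gamma_a\omega)=[C_{\phi,a},\Gamma_a\omega]$. Hence $\Gamma_a\omega=\gamma(L_a)$ for a series $\gamma(z)$ with constant coefficients. Therefore $\sigma_a\Psi_a\Psi_a^\dagger=\gamma\rho$, where $\rho$ is defined by
\[
[z^0](z^j\rho)=\res_a(L_a^j\omega^{-1}),\qquad j\in\mathbb Z .
\]
For charged $a$, \eqref{local} shows that $z\rho$ is a unit of $\B[\![z^{-1},\ep]\!]$. So $\gamma$ is a unit, and we divide $\Psi_{\bar a}$ by $\gamma$. For neutral $a$ we have $\rho=\sigma_a+O(z^{-1})$. Moreover $\rho(-z)=\rho(z)$, because $(L_a^j\omega^{-1})^\#=(-1)^{j+1}L_a^j\omega^{-1}$. So $\gamma\in1+z^{-2}\CC[\![z^{-2},\ep]\!]$, and we divide $\Psi_a$ by $\gamma^{1/2}$.

Now $\Gamma_a=\omega^{-1}$ and $\Gamma_{\bar a}=-\Gamma_a^\#=\omega^{-1}$. By the residue theorem, $\E\Psi$ is isotropic. It is stable under $\la$ and $D_\phi$ by \eqref{linear}, since $B_\phi-B_{x_a}L^l/l!\in\E$ for a logarithm $\phi$. It is stable under $\La_a^{\pm1}$ by Lemma \ref{le:exp}. Hence \eqref{HBE} holds.

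\subsection{The tau-function}
We use Miwa shifts as in \cite{DJKM}.

\begin{lemma}\label{le:fay}
Let $\Psi$ be a wave function satisfying \eqref{HBE}.

a) $\psi_a(w)\cdot T_a(w)\psi_a^\dagger(w)=1$.

b) $\psi_a(w)\cdot T\psi_a^\dagger(w)=\psi_{a'}(w')\cdot T\psi_{a'}^\dagger(w')$, where $T=T_a(w)T_{a'}(w')$.

c) Suppose that $\Psi$ comes from $\tau$. Put $\Theta=T_a(w)T_a(w')^{-1}\tau/\tau$ and $K_a=e^{(\xi_a(w)-\xi_a(w'))/\ep}\Theta$. Then
\[
(e^{\ep\pa_x}-1)K_a=k_a\big(\La\Psi_a(w)\cdot\Psi_a^\dagger(w')-\Psi_a(w)\cdot\La\Psi_a^\dagger(w')\big),
\]
where $k_a=\frac{w-w'}{\sqrt{ww'}}$ for charged $a$ and $k_a=2\sigma_a\frac{w-w'}{w+w'}$ for neutral $a$.
\end{lemma}
\begin{proof}
By Taylor's formula, \eqref{HBE} holds with $P$ replaced by $T=\prod_{i=1}^kT_{c_i}(w_i)$, provided that each shift of $x_a$ carries its sign $\kappa_{ac}$. Put $\zeta=1/z$ and $q=1/w$. For charged $c$, the factor $T_c(w)$ multiplies $e^{\mp\xi_c/\ep}$ by $(\zeta-q)^{\mp1}$, and the term $c$ of the form is a residue against $d\zeta$. For neutral $c$, it multiplies $e^{-\xi_c/\ep}$ by $\frac{\zeta+q}{\zeta-q}$, and the term $c$ is a residue against $\sigma_c\,d\zeta/\zeta$. All these functions are expanded in powers of $q/\zeta$. So the equation says that the residues at $\zeta=q_i$ and at $\zeta=0$ add up to zero.

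The residue at $q_i$ is a multiple of $\Xi_i=\psi_{c_i}(w_i)\cdot T\psi_{c_i}^\dagger(w_i)$. The two neutral residues at $0$ add up to $0$ if $k$ is even, and to $-(-1)^{k_2}$ if $k$ is odd. Here $k_2$ is the number of $i$ with $c_i=2$.

For $k=1$ the coefficient of $\Xi_1$ is $(-1)^{k_2}$, which proves a). For $k=2$ the coefficients of $\Xi_1$ and $\Xi_2$ are opposite, which proves b). Indeed, for $a=a'$ they are $\pm\frac1{q-q'}$ or $\pm\frac{q+q'}{q-q'}$. For distinct charged indices they are $\kappa_{a'a}$ and $\kappa_{aa'}$. For charged $a$ and neutral $a'$ they are $1$ and $2\sigma_{a'}\kappa_{aa'}=-1$. For the pair $(2,3)$ they are $-1$ and $1$.

For c), take $T=T_a(w)T_a(w')^{-1}T_{\bar1}(\infty)$, noting that $T_a(w')^{-1}$ is $T_{\bar a}(w')$ or $T_a(-w')$. Write $[1]$ for the shift $x\mapsto x+\ep$, and put $A=\psi_a(w)[1]\,\psi_a^\dagger(w')$ and $A'=\psi_a(w)\,\psi_a^\dagger(w')[1]$. Multiplied by $\Theta[1]$, the equation reads
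\[
\Theta[1]=\begin{cases}\frac q{q'}\Theta+(q-q')(qA'-A/q'),&a=1,\\[2pt]
\Theta+(q-q')(A'-A),&a\geq4,\\[2pt]
\Theta+\frac{q-q'}{q+q'}(A-A'),&a=2,3.\end{cases}
\]
Restoring the exponential factors and the sign $\kappa_{13}$ gives c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HBE}, b)]
Take $\Psi$ from Section \ref{sec:toHBE}. Parts a) and b) of the lemma give
\[
(T_{a'}(w')-1)S_a(w)=(T_a(w)-1)S_{a'}(w').
\]
No multiple of $2\pi i\ep$ appears when we take logarithms, because $g_a(b_{a'})=g_{a'}(b_a)$. The operator $I_c=(1-T_c)/(\ep\nabla_c)$ is invertible. For $f_a=-I_a^{-1}S_a$ we get $\nabla_{a'}(w')f_a(w)=\nabla_a(w)f_{a'}(w')$. For neutral $a$, part a) and $I_a(-z)=T_a(z)^{-1}I_a(z)$ give $f_a(-z)=-f_a(z)$. By the Poincar\'e lemma there is an $F$ with $f_a=\nabla_aF$ for all $a$. This means that $\psi_a=T_a\tau/\tau$, and part a) gives the same formula for $\bar a$.
\end{proof}

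\section{Two-point functions}

By \eqref{linear},
\begin{equation}\label{Omega}
\Omega_\phi(z):=\big(\pa_\phi\nabla_cF\big)_c=\big(-I_c^{-1}(C_{\phi,c}\Psi_c/\Psi_c)\big)_c .
\end{equation}
It follows from Section \ref{sec:toHBE} that $\Omega_{\phi\chi}=\pa_\phi\pa_\chi F$ is a universal homogeneous element of $\R$ for $\phi\in\Phi$ and $\chi\in\Phi_0$. Initial data are arbitrary, so identities valid on all solutions hold in $\R$. For any $H$ and any $\chi\in\Phi_0$ we have
\begin{equation}\label{extract}
\pa_\chi H=-\frac12\sum_c\Res_{z=\infty}(\nabla_cH)\,d\chi_c .
\end{equation}
The same formula holds for negative powers $\chi$, both sides being zero.

A superscript $0$ will denote the value at $\ep=0$. We have $\Omega^0_\phi(z)=\phi-B_\phi^0$ and $\Omega^0_{xx}=\alpha$. By \eqref{loewner}, $\pa_j\Omega^0_{\phi\chi}=V_{\phi,j}\,\pa_j\Omega^0_{x\chi}$. Applying this twice, we get
\begin{equation}\label{grad}
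\operatorname{grad}\Omega^0_{\phi\chi}=X_\phi\bullet X_\chi .
\end{equation}
So the {\em normal coordinates} $w_\chi=\Omega_{x\chi}$, with $\chi$ primary, reduce at $\ep=0$ to flat coordinates.

\begin{lemma}\label{le:e}
We have $e(\Omega_{\phi\chi})=\Omega_{\phi'\chi}+\Omega_{\phi\chi'}+\eta_{\phi\chi}$.
\end{lemma}
\begin{proof}
Since $e(C_{x,1})=-L_1^{-n_1}\in\N_1$, formula \eqref{Omega} at $z=\infty$ gives $e(\Omega_{xx})=0$. Apply $e$ to $\pa_x^2\Omega_{\phi\chi}=\pa_\phi\pa_\chi\Omega_{xx}$ and use \eqref{gal}. This proves the lemma up to a constant, which by homogeneity can be computed at $\ep=0$. At fixed $z$ we have
\[
e\,\Omega_\phi^0(z)=-B^0_{\phi'}+\pa_\la B^0_\phi=(\phi'-B^0_{\phi'})-\pa_\la\Omega^0_\phi(z).
\]
The bracket is $\Omega^0_{\phi'}(z)$ if $\phi$ is not primary, and $\phi'$ if it is. It remains to use \eqref{extract} and \eqref{gram}.
\end{proof}

By \eqref{grad} and the lemma, $\eta(X_\phi,X_\chi)=\Omega^0_{\phi'\chi}+\Omega^0_{\phi\chi'}+\eta_{\phi\chi}$. This recursion is the definition of the two-point functions of the principal hierarchy, so these are our $\Omega^0_{\phi\chi}$.

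Over $M_{ss}$, let $\W$ be the space of odd rational functions $f$, with poles only at the critical points of $\la$, such that $f+f\circ\varsigma$ is regular at each critical point. Here $\varsigma$ is the local involution preserving $\la$. This is the linear loop equation of \cite{BEO}. We identify $f$ with the collection of its expansions in $z^{-1}$, and we extend the coefficients of $\W$ to $\R$ or $\B$ as needed. Derivatives along $M$ are taken at fixed $z$. They commute with $\varsigma$, so they preserve $\W$.

\begin{lemma}\label{le:W}
The partial derivatives of $\Omega_\phi(z)$ with respect to $v,v_x,v_{xx},\dots$ lie in $\W$, and so does $\Omega_\phi(z)-\Omega^0_\phi(z)$.
\end{lemma}
\begin{proof}
We first show that $\pa_x\Omega_x(z)\in\W$. Let $\chi$ be in $\Phi_0$ or a negative power, odd in the neutral case. Then $\pa_xB_\chi\in\E$. Apply the residue theorem to $\pa_xB_\chi\cdot\nu$, where $\nu=\La\,d\La/(\La^2-1)$. Since $\pa_xC_{\chi,c}\in\mathfrak n_c$, we get
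\[
\pa_xC_{\chi,1}(\infty)=\sum_c\Res_{b_c}\pa_x\big(\chi_c(L_c)\big)\,\nu .
\]
By \eqref{taylor}, $\pa_x\chi_c(L_c)=\sum_{j\geq1}\chi_c^{(j)}(z_c)\cdot\tilde R_j$, where $\tilde R_j\in\E$ does not depend on $c$ or $\chi$. Integration by parts turns the right side into
\[
\sum_c\Res_{b_c}f\,d\chi_c,\qquad f=\sum_{j\geq1}(-\pa_\la)^{j-1}\frac{\tilde R_j\,\nu}{d\la}.
\]
By \eqref{Omega}, the left side is $-I_1(\infty)\pa_x^2\pa_\chi F$. Comparing with \eqref{extract} for all $\chi$, we see that $I_1(\infty)\pa_x\Omega_x(z)$ is the expansion of $f(\La)-f(\La^{-1})$. In particular, this function has no poles at the punctures. Each $\tilde R_j\nu/d\la$ has at most simple poles at the critical points, so it satisfies the linear loop equation, which is preserved by $\pa_\la$. As $I_1(\infty)$ is an invertible series in $\ep\pa_x$, the claim follows.

Consequently $\pa_x^2\Omega_\phi(z)=\pa_\phi\pa_x\Omega_x(z)\in\W$. Now suppose that $h$ is a polynomial in $v_x,v_{xx},\dots$ whose coefficients are collections of series in $z^{-1}$, and that $\pa_xh\in\W$. The identity $[\pa/\pa v^{(j+1)},\pa_x]=\pa/\pa v^{(j)}$ and descending induction show that $\pa h/\pa v^{(j)}\in\W$ for all $j\geq0$. By Euler's formula, the part of $h$ of positive differential degree lies in $\W$. We apply this to the $\ep$-coefficients of $\pa_x\Omega_\phi(z)$, and then to those of $\Omega_\phi(z)$.
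\end{proof}

\section{Comparison with the Dubrovin--Zhang hierarchy}

\subsection{The topological deformation}
We use the following results of \cite[Sections 3.6 and 3.10]{DZ2}; see also \cite[Section 2]{LWZ}. A calibrated semi-simple Frobenius manifold has free energies $\F_g(v,v_x,\dots,v^{(3g-2)})$, defined where $v_x$ is invertible for the product $\bullet$. For $g\geq2$ they have differential degree $2g-2$, and $\F_1-\frac1{24}\sum_i\log u_{i,x}$ depends only on $v$. The two-point functions of the Dubrovin--Zhang hierarchy are
\[
\Omega^{DZ}_{\phi\chi}=\Omega^0_{\phi\chi}(v)+\sum_{g\geq1}\ep^{2g}\pa_\phi\pa_\chi\F_g ,
\]
where the derivatives are taken along the principal hierarchy. The hierarchy itself is the principal hierarchy written in the variables $w_\chi=\Omega^{DZ}_{x\chi}$, with $\chi$ primary.

Put $\xi=\sum t_\phi\phi$. Suppose that $X_\xi(v^\circ)=0$ at $\bt^\circ$ for some $v^\circ\in M_{ss}$, and that $X_{\xi'}$ is invertible there. Then the {\em hodograph equation} $X_\xi(v)=0$ defines a solution of the principal hierarchy, with $v_x=-X_{\xi'}^{-1}$. Put
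\[
\F=\tfrac12\Omega^0_{\xi\xi}(v)+\sum_{g\geq1}\ep^{2g}\F_g .
\]
Then $\exp(\ep^{-2}\F)$ is annihilated by the Virasoro operators $\V_r$, $r\geq-1$, of \cite{DZ1}. The dilaton shift is absorbed in $\bt^\circ$.

In Sections 5.1--5.3 we set $t_\phi=0$ for $\phi\notin\Phi_0$. For the monodromy data of Section \ref{sec:dless}, the operators of \cite{DZ1} then become
\begin{align*}
\V_r={}&\sum(d_\phi+l)_{r+1}\,t^{\phi,l}\pa_{\phi_{(l+r)}}
+\frac{\ep^2}2\sum_{l+l'=r-1}\eta^{\phi\chi}(d_\phi)_{l+1}(d_\chi)_{l'+1}\pa_{\phi_{(l)}}\pa_{\chi_{(l')}}\\
&+\sum_{a\ \rm charged}\frac1{n_a}\Big(x_a\pa_{\la^r}+\frac{\ep^2}2\sum_{0<l<r}\pa_{\la^l}\pa_{\la^{r-l}}+\frac{\delta_{r,0}\,x_a^2}{2\ep^2}\Big)
+\frac{\delta_{r,-1}}{2\ep^2}\sum\eta_{\phi\chi}t_\phi t_\chi ,
\end{align*}
up to a constant in $\V_0$ that we shall not need. Here $\phi,\chi$ are primary, $\xi=\sum t^{\phi,l}\phi_{(l)}$, and $(d)_l$ is the rising factorial. In the second line, the powers of $\la$ are attached to $a$. Substituting $\phi_{(l)}=\la^l\phi/(d_\phi+1)_l$ for the powers, and using \eqref{gram}, we obtain
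\begin{equation}\label{vir}
\V_r=\sum_a\frac{|\sigma_a|}{2n_a}[z^0]\big(\la^r:\!J_a^2\!:\big),\qquad J_a=z\pa_z\big(\ep^{-1}\xi_a-\ep\nabla_a\big),
\end{equation}
where normal ordering puts derivatives on the right. Every identity below may be checked after setting all but finitely many times to zero, so infinite sums cause no difficulty.

\subsection{String solutions}
The idea of deducing Virasoro constraints from the string equation by means of a Fay identity is familiar for the KP hierarchy; see \cite{ASvM}.

\begin{proposition}\label{prop:string}
For every hodograph solution there is a tau-function $\tau=\exp(\ep^{-2}F)$ of \eqref{Lax} such that $F\equiv\F$, the function $\V_{-1}\tau/\tau$ is constant, and $\pa_x(\V_r\tau/\tau)=0$ for all $r\geq-1$.
\end{proposition}
\begin{proof}
For any tau-function put
\[
\mathcal S=\ep^2\,\V_{-1}\tau/\tau=\pa_{\xi'}F+\tfrac12\sum\eta_{\phi\chi}t_\phi t_\chi .
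\]
For primary $\chi$ we have $\pa_\chi\mathcal S=\Omega_{\xi'\chi}+\sum_\phi\eta_{\phi\chi}t_\phi\equiv\eta(X_\xi,X_\chi)$. By \eqref{flat}, the Jacobian of these $N$ leading terms is invertible. So on the line through $\bt^\circ$ along which only $x$ varies, the equations $\pa_\chi\mathcal S=0$ have a unique solution $v(x,\ep)$ deforming the hodograph solution. We take it as initial data for \eqref{Lax}. Adding an affine function to $F$ preserves \eqref{HBE} and \eqref{linear}, so we may choose $F\equiv\F$.

Let $Y=\pa_{\xi'}+e$. Lemma \ref{le:e} gives $\pa_\phi\pa_\chi\mathcal S=Y(\Omega_{\phi\chi})$. In particular $Y(w_\chi)=0$ on the initial line, and hence $Y(P)=0$ there for all $P\in\R$. By \eqref{gal}, $\frac{\pa}{\pa t_\phi}Y(P)=Y(\pa_\phi P)$, so $Y(P)=0$ for all times. Thus $\mathcal S$ is affine and does not involve the primary times. Also $\mathcal S\equiv0$. Adding to $F$ a linear function divisible by $\ep$, we make $\mathcal S$ constant.

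The operator $T_a$ shifts $x_a$ by $-\ep$ and $jt_{a,j}$ by $-\ep z^{-j}/|\sigma_a|$. Substituting these shifts or their inverses in $\mathcal S$, we get
\[
\ep^{-2}(T_c-1)\mathcal S=(\pa_{\xi'}-\pa_\la)\log\Psi_c+\frac1{2\la}.
\]
Therefore the vector $f=\ep(\pa_\la-\frac1{2\la})\Psi$ equals $\ep\pa_{\xi'}\Psi$, which lies in $U$.

Put $w=ze^{h/2}$ and $w'=ze^{-h/2}$ in Lemma \ref{le:fay}, c). Then $k_a=\sigma_ah+O(h^3)$, and the coefficient of $h^2$ in $K_a$ is $\frac12:\!J_a^2\!:\tau/\tau$. Writing a dot for $z\pa_z=n_a\la\pa_\la$, we find
\[
(e^{\ep\pa_x}-1)\frac{:\!J_a^2\!:\tau}\tau=\sigma_a\big(\La\dot\Psi_a\cdot\Psi_a^\dagger+\Psi_a\cdot\La\dot\Psi_a^\dagger-\dot\Psi_a\cdot\La\Psi_a^\dagger-\La\Psi_a\cdot\dot\Psi_a^\dagger\big).
\]
The right side does not change if a constant is added to $z\pa_z$. Hence by \eqref{vir},
\[
2\ep\,(e^{\ep\pa_x}-1)\frac{\V_r\tau}\tau=\langle\la^{r+1}\La f,\Psi\rangle-\langle\la^{r+1}f,\La\Psi\rangle .
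\]
This vanishes because $U$ is isotropic.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
In Proposition \ref{prop:string}, the difference $\F-F$ is an affine function of the variables $x_a$.
\end{proposition}
\begin{proof}
Suppose that this holds modulo $\ep^j$, where $j\geq1$, and let $\Delta$ be the coefficient of $\ep^j$ in $\F-F$. Let $\W$ refer to the function $\la$ given by the hodograph solution.

We claim that $\pa_\phi\nabla\Delta\in\W$ for all $\phi\in\Phi_0$, where $\nabla=(\nabla_c)_c$. For the contribution of $F$, expand $\Omega_\phi(z)$ about the hodograph solution and use Lemma \ref{le:W}. For the contribution of $\F$, the same lemma gives $\nabla\Omega^0_{x\chi}=\pa_x\Omega^0_\chi(z)\in\W$. Thus $\nabla$ sends the flat coordinates and all their $x$-derivatives into $\W$. By the chain rule, $\nabla(\pa_\phi\F_g)\in\W$.

The function $\pa_{\xi'}\Delta$ is constant, and $[\pa_{\xi'},\nabla_c]=\pa_\la\nabla_c$. Hence
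\[
f:=\pa_\la\nabla\Delta=\pa_{\xi'}\nabla\Delta\in\W .
\]
Next, $\xi_c-\nabla_c\F^0=B^0_\xi$. Since $X_\xi=0$, the odd rational function $y=\pa_\la B^0_\xi$ is regular at the critical points, so $y=B^0_{\xi'}$. In particular $(\pa_py)(p_i)=V_{\xi',i}$ is invertible.

The operators \eqref{vir} do not contain $\pa_{x_a}$, so the lower coefficients of $\F-F$ do not enter the Virasoro constraints. Subtracting the constraints for $F$ from those for $\F$, we get at order $\ep^{j-2}$
\[
\pa_x\sum_cn_c\,[z^0]\big(\la^{r+2}yf\big)=0,\qquad r\geq-1 .
\]
Let $\Tr(yf)$ be the sum of $yf$ over the fibre of $\la$. It is a rational function of $\la$ whose finite poles are among the $u_i$. The last equation says that $\pa_x\Tr(yf)$ is a polynomial. Since $u_{i,x}$ is invertible, $\pa_x$ raises the order of a pole at $u_i$. So $\Tr(yf)$ has no finite poles.

The function $yf$ is even, so the points $\pm p_i$ contribute equally to the polar part of $\Tr(yf)$ at $u_i$. Thus the $\varsigma$-invariant part $y_+f_++y_-f_-$ of $yf$ is regular at $p_i$, where the subscripts denote the parity under $\varsigma$. Here $y_+$ and $f_+$ are regular, and $y_-$ has a simple zero. Hence $f$ has at most a simple pole at $p_i$. The form $f\,d\la=d(\nabla\Delta)$ is then regular at the critical points as well as at the punctures, so it is zero.

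It follows that $\Delta$ depends only on the $x_a$. Then $\pa_{x_a}\nabla\Delta$ is a rational function whose expansion at $b_2$ vanishes. So it is zero, and $\Delta$ is affine.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DZ}, a)}
Let $v(x)$ be a germ in $M_{ss}$ with $v_x$ invertible. By \eqref{flat}, the $j$-th covariant derivative of $X_\xi$ along it is $v_x^j\bullet X_{\xi^{(j)}}+\delta_{j,1}e$ plus terms linear in the $X_{\xi^{(i)}}$ with $0<i<j$. By Lemma \ref{le:jets}, we can choose $\bt^\circ$ so that $X_\xi(v(x))$ vanishes to any prescribed order. So every finite jet with $v_x$ invertible is the jet of a hodograph solution involving only the times in $\Phi_0$. Proposition \ref{prop:unique} now shows that $\Omega_{\phi\chi}=\Omega^{DZ}_{\phi\chi}$ for $\phi,\chi\in\Phi_0$, as functions of the normal coordinates and their derivatives. Since $\pa_\phi w_\chi=\pa_x\Omega_{\phi\chi}$, the flows of the two hierarchies agree for $\phi\in\Phi_0$.

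Let $\phi\notin\Phi_0$. The two flows agree at $\ep=0$. Suppose that their difference is $\ep^jY+O(\ep^{j+1})$ with $j\geq1$. Then $Y$ has differential degree $j+1$, and it commutes with the flow $X_\chi\bullet v_x$ for every combination $\chi$ of powers. Let $r\geq1$ be such that $Y$ depends only on $v,\dots,v^{(r)}$. By Lemma \ref{le:jets}, choose $\chi$ so that at a given point $X_{\chi^{(i)}}=0$ for $i<r$, and $X_{\chi^{(r)}}=Z$. By \eqref{flat}, the commutation relation in flat coordinates becomes
\[
\frac{\pa Y}{\pa v^{(r)}}\big(v_x^{r+1}\bullet Z\big)=\delta_{r,1}\,Y\bullet v_x\bullet Z .
\]
Since $Z$ is arbitrary, we may take $r=1$. Then $Z=v_x^{-1}$ shows that $Y$ has degree $1$ in $v_x$. As $j+1\geq2$, we get $Y=0$. So all flows agree.

Finally, $\pa_x\Omega_{\phi\chi}=\pa_\phi\Omega_{x\chi}$ and homogeneity give $\Omega_{\phi\chi}=\Omega^{DZ}_{\phi\chi}$ for all $\phi\in\Phi$ and $\chi\in\Phi_0$. Hence the logarithms of the two tau-functions of a given solution differ by a linear function plus a function of the $t_\phi$ with $\phi\notin\Phi_0$. Such a change does not affect \eqref{HBE}.\qed

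\section{The case $n_2n_3=0$}\label{sec:boundary}

We prove Theorem \ref{thm:DZ}, b). Fix a point of $M_{ss}$ and an index $i$. By Lemma \ref{le:jets}, choose $\phi$ with $X_\phi=0$ and $X_{\phi'}=\pa_i$ at this point. Linearize $\ep\pa_\phi$ at the corresponding constant solution, and replace $\ep\pa_x$ by a variable $k$. This gives a matrix $A(k)$. Miura transformations conjugate $A(k)$, so the number $[k^3]\operatorname{tr}A(k)$ is an invariant.

For the Dubrovin--Zhang hierarchy, the formula for $\F_1$ gives $u_l(w)=u_l+\ep^2Y^l+O(\ep^4)$. Here $Y^l$ is $u_{l,xxx}/(24\eta_lu_{l,x})$ plus terms of order at most $2$ in the derivatives. The $\ep^2$-term of the flow of $u_l(w)$ is
\[
\pa_\phi Y^l-u_{l,x}\sum_m(\pa_mV_{\phi,l})Y^m-V_{\phi,l}\,\pa_xY^l .
\]
At our point $V_{\phi,l}=0$ and $\pa_mV_{\phi,l}=\delta_{ml}\delta_{li}$. The coefficient of $u_{l,xxx}$ is therefore $(4-1-1)\delta_{li}/(24\eta_i)$. So the invariant equals $1/(12\eta_i)$.

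For \eqref{Lax}, write $B=B_\phi^0$. The linearized equation is
\[
\ep\pa_\phi\,\delta L=\big(B(p+k)-B(p)\big)\delta L-\big(\la(p+k)-\la(p)\big)\delta B .
\]
We have $dB=y\,d\la$, where $y=B^0_{\phi'}$ and $(\pa_py)(p_l)=\delta_{li}$.

Suppose that $e^{p_l}\neq\pm1$. Evaluate the equation at the root $p=p_l-k/2+O(k^2)$ of $\la(p+k)=\la(p)$. We see that the linear form $\delta L(p)=\delta u_l+O(k)$ is a left eigenvector of $A(k)$, with eigenvalue
\[
\int_p^{p+k}y\,d\la=\frac{\delta_{li}\,\la_{pp}(p_l)}{12}k^3+O(k^4)=\frac{\delta_{li}\,k^3}{12\eta_i}+O(k^4).
\]

Suppose that $e^{p_l}=\pm1$. The symbol $h(p)=\omega(p+k)\,\delta L(p)$ of $\omega\,\delta L$ is regular at $p_l$ by \eqref{local}. It changes sign under $p\mapsto2p_l-p-k$, since $\omega\,\delta L$ is $\#$-skew. Hence $h(p_l)/k=\pm\delta u_l+O(k)$. Moreover $\delta B(p_l)=0$, because $B_\phi\in\N_a$ at this puncture, and $y(p_l)=0$. So $h(p_l)/k$ is a left eigenvector, with eigenvalue
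\[
\int_{p_l}^{p_l+k}y\,d\la=\frac{\delta_{li}\,\la_{pp}(p_l)}3k^3+O(k^4)=\frac{\delta_{li}\,k^3}{6\eta_i}+O(k^4).
\]

These $N$ eigenvectors form a basis. Thus the ratio of the two invariants is $2$ if $e^{p_i}=\pm1$, and $1$ otherwise. The first case occurs whenever $n_2n_3=0$. The second case occurs as well, unless $\bn=(1,0,0)$. A rescaling of $\ep$ multiplies all the ratios by the same number, which completes the proof.\qed

\section{Appendix}

We write out the case $s=3$ with $n_2,n_3>0$, and compare it with \cite{CM1}. Put $D_a=\ep\pa_{a,1}$. In \eqref{mobius} we have $\beta=\pm1$, and the value at the other neutral puncture relates $\beta_0$ to $\beta_1$. We get
\[
(\La-1)D_2\Psi=q_2(\La+1)\Psi,\qquad(\La+1)D_3\Psi=q_3(\La-1)\Psi
\]
for some functions $q_2,q_3$. Equivalently,
\[
B_{2,1}=(\La-1)^{-1}q_2(\La+1),\qquad B_{3,1}=(\La+1)^{-1}q_3(\La-1).
\]
These are the operators $Q_2,Q_3$ of \cite{CM1}, and non-degeneracy means that $q_2q_3$ is invertible. Expanding $\la\Psi$ in the vectors $Y_c^j\Psi$, we obtain $\la\Psi=\mathcal L\Psi$, where
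\[
\mathcal L=\sum_{|i|\leq n_1}a_i\La^i+\sum_{a=2,3}\Big(\frac{D_a^{n_a}}{n_a}+\sum_{j=1}^{n_a-2}c_{a,j}D_a^j\Big).
\]
For $\bn=(n-2,2,2)$ this is the Lax operator of \cite{CM1}, and our $L$ is the projection denoted there by $\pi_+(\mathcal L)$. The times of \cite{CM1}, other than $x$, are our times divided by $\ep$. To pass from the HBEs of \cite{CM1} to \eqref{HBE}, move the operator $\exp\big(\sum_l(t_{0,l}-t'_{0,l})\frac{\la^l}{l!}\ep\pa_x\big)$ to the right in every term. It is invertible and its Taylor coefficients are polynomial in $\la$, so it can be cancelled. The Taylor coefficients in $\bt'-\bt$ of what remains are the equations \eqref{HBE}.

\end{document}
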